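# Cut-off forces escape: sharp bounds for all reversible Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrera, Bertoncini and Fernández proved that a birth-and-death chain with a strong drift descends into its well in an almost deterministic time and, under a side condition, escapes in an almost exponential time. We remove both the drift and the one-dimensional geometry. In any finite reversible chain, cut-off of the descent forces an exponentially longer ascent, and we find the optimal bound exactly. Given cut-off, we find the necessary and sufficient condition for an exponential escape law. We also find the optimal rate of convergence to that law, including the constant. The main tool is a comparison theorem: the hitting time between two states of a reversible chain dominates, in convex order, an explicit sum of independent exponential variables.

## 1. Introduction

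Let $X$ be an irreducible reversible continuous-time Markov chain on a finite set $\Omega$, with stationary law $\pi$. Discrete time is treated in Section 6. Write $T_B$ for the hitting time of $B$. Asymptotic statements concern a sequence of chains whose index is suppressed.

Following [BBF], a variable $U$ has **cut-off** if $U/\mathbb EU\to1$ in probability. It has **escape behaviour** if $U/\mathbb EU\to\mathrm{Exp}(1)$ in law.

Fix states $x\ne y$. The *descent* $T^\downarrow$ is $T_y$ under $\mathbb P_x$, and the *ascent* $T^\uparrow$ is $T_x$ under $\mathbb P_y$. Put
$$m=\mathbb ET^\downarrow,\qquad M=\mathbb ET^\uparrow,\qquad K=m+M,\qquad \delta=m/K,$$
$$N=\frac{m^2}{\operatorname{Var}T^\downarrow},\qquad \varepsilon=\frac{\mathbb E|T^\downarrow-m|}{m}.$$
Since $\mathbb E|T^\downarrow-m|=2\,\mathbb E(m-T^\downarrow)_+$, the descent has cut-off if and only if $\varepsilon\to0$. A *half well* is a birth-and-death chain with endpoints $x$ and $y$.

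### 1.1 Previous results

The main theorem of [BBF] concerns discrete-time birth-and-death chains on $\{b,\dots,a\}$, with $x=a$ and $y=0$. Its *strong drift* hypothesis asks that the leftward probabilities $q_k$, $k\ge1$, be uniformly bounded below and that
$$D^2=o(m),\qquad\text{where } D=\max_{1\le k\le a}\pi[k,a]/\pi(k). \tag{1}$$
This gives cut-off of the descent. If the mirror hypothesis holds on the left and $\mathbb E_bT_0=o(M)$, the ascent has escape behaviour. There is a similar statement for the exit through $\{a,b\}$. In addition, the durations of the final excursions in the two directions have the same law.

The closest other results are these.

- Bertoncini [Be] extended the theorem to trees. He assumes strong drift, $\max_z\mathbb E_zT_y=O(m)$, and two further uniformity conditions.
- For birth-and-death chains, cut-off itself is well understood through spectral, variance and Hardy-type criteria [DS, CS].
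- Fernandez, Manzo, Nardi and Scoppola [FMNS] proved escape behaviour, without reversibility, when $\max_z\mathbb E_zT_{\{x,y\}}=o(M)$. For a stationary start, error bounds in terms of the relaxation time are in [AB] and were refined in [BHT]. These results take a separation of time scales as input.
- Chiclana [Ch] proved $\operatorname{Var}T^\downarrow+m\ge m^2/(1+\log n)$ for simple random walk on an $n$-vertex graph, together with local and weighted versions. Thermodynamic uncertainty relations [GH, PRR] bound the precision of passage times using entropy production.

### 1.2 New results

Let
$$v(z)=\mathbb P_z(T_x<T_y),\qquad F(u)=\pi\{v\ge u\}\quad(0<u\le1).$$
Let $A$ be the operator on $L^2[0,1]$ with kernel $K\,F(u\vee u')$. It is positive semidefinite and has finite rank. Let $\theta_1\ge\theta_2\ge\cdots$ be its nonzero eigenvalues, and put
$$S=\sum_j\theta_j\xi_j,$$
where the $\xi_j$ are independent $\mathrm{Exp}(1)$ variables.

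**Theorem 1 (comparison).** For every convex $f:\mathbb R\to\mathbb R$,
$$\mathbb Ef(T^\downarrow)\ge\mathbb Ef(S).$$
If $X$ is a birth-and-death chain and $x$ is an endpoint, then $T^\downarrow$ has the law of $S$.

The last assertion is classical. For $N\ge1$ define
$$\Psi(N)=s\,e^{1-s},\qquad\text{where } s=N+\sqrt{N^2-N}.$$
Then $\Psi$ is decreasing, and $\Psi(N)\sim 2e^{3/2}Ne^{-2N}$ as $N\to\infty$.

**Theorem 2 (optimal separation of time scales).**

**(a)** If $N\ge1$, then
$$\frac{m}{m+M}\le\Psi(N).$$
This is optimal at every value: if $N_0\ge1$ and $0<\delta_0<\Psi(N_0)$, some half well has $\delta=\delta_0$ and $N\ge N_0$. Moreover, if $\varepsilon\le1/3$, then $\delta\le\Psi(1/(9\varepsilon^2))$.

**(b)** Suppose $\delta\to0$. Put $\omega=m\sqrt{2/\log(1/\delta)}$, and let $Z$ be standard normal. For every convex $f:\mathbb R\to\mathbb R$,
$$\liminf\mathbb Ef\big((T^\downarrow-m)/\omega\big)\ge\mathbb Ef(Z).$$
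In particular, cut-off of the descent implies
$$\log(M/m)\ge\frac{\kappa-o(1)}{\varepsilon^2},\qquad \kappa=2(\mathbb E|Z|)^2=1.273\ldots,$$
and the constant $\kappa$ is optimal.

Let $\tau$ be the duration of the *final ascent*, from the last departure from $y$ until the first arrival at $x$. Capacities are recalled in Section 2.

**Theorem 3 (from cut-off to escape).** Suppose the descent has cut-off.

**(a)** The final ascent has cut-off at the same time. In fact $\mathbb E|\tau-m|\le4\varepsilon m$.

**(b)** For $H=\{x\}$, the following are equivalent.

1. $T_H$ under $\mathbb P_y$ has escape behaviour.
2. $T_y/\mathbb E_yT_H\to0$ in $\mathbb P_\pi$-probability.
3. For every $\alpha>0$, with the convention $\min\emptyset=\infty$,
$$\frac{\min\{\operatorname{cap}(y,B):y\notin B,\ \pi(B)\ge\alpha\}}{\operatorname{cap}(y,H)}\to\infty .$$

The equivalence holds more generally for any nonempty sets $H\not\ni y$ with $\sum_{z\in H}\delta_z\to0$, where $\delta_z$ is the value of $\delta$ for the pair $(z,y)$. This includes sets of bounded size all of whose descents have cut-off.

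**(c)** Let $h=\mathbb E_\pi T_y$ and $d=\sup_{t\ge0}|\mathbb P(T^\uparrow>tM)-e^{-t}|$. Then
$$d\le(1+o(1))\,\frac{\max(m,h)}{M},$$
and $d\sim m/M$ if $h\le m$. The supremum of $d$ over all reversible chains with $h\le m$ and $N\ge N_0$ is
$$(1+o(1))\,2e^{3/2}N_0\,e^{-2N_0}\qquad(N_0\to\infty).$$

In particular, **if $x$ maximizes $\mathbb E_zT_y$, cut-off of the descent implies escape behaviour of the ascent with no other hypothesis.** The same holds whenever $\mathbb E_\pi T_y=O(m)$. For finite trees, this removes two of Bertoncini's three side conditions and weakens the third.

Reversibility cannot be dropped: for antipodal points of a long directed cycle, both passage times have cut-off. The converse also fails, since both passage times of a two-state chain are exponential.

We now return to the setting of [BBF]. For $b\le z\le a$ let $R(z)$ be the resistance between $0$ and $z$. For example, $R(z)=\sum_{k=1}^z1/(\pi(k)q_k)$ when $z>0$. Consider the conditions
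$$\max_{1\le k\le a}R(k)\,\pi[k,a]=o(\mathbb E_aT_0), \tag{$C_a$}$$
$$\pi\{z<0:R(z)>\alpha R(a)\}\to0\quad\text{for every }\alpha>0, \tag{$E_a$}$$
and their mirror images $(C_b)$ and $(E_b)$.

**Corollary 4.** Consider irreducible discrete-time birth-and-death chains on $\{b,\dots,a\}$, with $b\le0$ and $a\to\infty$.

**(a)** The passage time from $a$ to $0$ has cut-off if and only if $(C_a)$ holds.

**(b)** Assume $(C_a)$. Then the final ascent has cut-off. The passage time from $0$ to $a$ has escape behaviour if and only if $(E_a)$ holds.

**(c)** Assume $b\to-\infty$, $(C_a)$ and $(C_b)$. The passage time from $0$ to $\{a,b\}$ has escape behaviour if and only if both $(E_a)$ and $(E_b)$ hold.

Part (a) is known in substance [DS, CS]. To my knowledge, the inequality in Theorem 1, Theorems 2 and 3, and parts (b) and (c) of the corollary are new. Section 6 shows that $(C_a)$ and $(E_a)$ are strictly weaker than the hypotheses of [BBF].

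The proof of Theorem 1 projects the chain onto the level sets of $v$. That such projections preserve *mean* passage times is known [BS, LV]. The use of complete monotonicity in Section 5 goes back to Keilson [Ke] and Aldous and Brown [AB].

## 2. Standard facts

Let $q(z,z')$ be the jump rates and $c(z,z')=\pi(z)q(z,z')$ the symmetric conductances. Put
$$\Delta f(z)=\sum_{z'}c(z,z')\big(f(z')-f(z)\big),\qquad \mathcal E(f,g)=-\sum_zf(z)\Delta g(z).$$
For nonempty $H\not\ni y$, let $v_H(z)=\mathbb P_z(T_H<T_y)$. Then $\Delta v_H=0$ off $H\cup\{y\}$. The capacity is
$$\operatorname{cap}(y,H)=\mathcal E(v_H,v_H)=\Delta v_H(y).$$
By the Dirichlet principle, it is the minimum of $\mathcal E(f,f)$ over all $f$ with $f(y)=0$ and $f=1$ on $H$.

Starting from $y$, the expected time spent at $z$ before $T_H$ is $\pi(z)(1-v_H(z))/\operatorname{cap}(y,H)$; see [AF, Chapters 2–3]. Hence
$$\mathbb E_yT_H=\frac{\pi(1-v_H)}{\operatorname{cap}(y,H)}. \tag{2}$$
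Applying this in both directions gives
$$K=\frac1{\operatorname{cap}(y,x)},\qquad \delta=\pi(v)=\int_0^1F(u)\,du. \tag{3}$$

We use the **Karlin–McGregor–Keilson theorem** [Ke, Fi]. In a finite irreducible continuous-time birth-and-death chain, the passage time from one endpoint to the other is distributed as a sum of independent exponential variables. Their means are the eigenvalues of the Green matrix of the chain killed at the target.

Finally, the kernel $1/(u\vee u')$ has operator norm at most $4$ on $L^2[0,1]$. This follows from Schur's test, because
$$\int_0^\infty\frac{(u')^{-1/2}}{u\vee u'}\,du'=4u^{-1/2}. \tag{4}$$

## 3. Proof of Theorem 1

We construct a conditional expectation of a copy of $T^\downarrow$ that has the law of $S$.

**Step 1: local times.** On any finite connected network containing $x$ and $y$, run the walk with jump rates $c(z,z')$. Let $\ell_z$ be the time it spends at $z$ before hitting $y$. On the original network, $X$ is a time change of this walk, so under $\mathbb P_x$
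$$T^\downarrow\overset{d}{=}\sum_{z\in\Omega}\pi(z)\ell_z. \tag{5}$$

Let $V\ge0$ be a function on the vertices. By the Feynman–Kac formula, $\varphi(z)=\mathbb E_ze^{-\langle V,\ell\rangle}$ is the unique solution of
$$(V-\Delta)\varphi=0\ \text{ off }y,\qquad\varphi(y)=1. \tag{6}$$
Let $\gamma$ be the unique solution of
$$(V-\Delta)\gamma=\mathbf 1_x\ \text{ off }y,\qquad\gamma(y)=0. \tag{7}$$
Since $\Delta$ is symmetric, $\gamma(z)$ is the expected time spent at $z$ by the walk started at $x$, killed at $y$ and at rate $V$. Write $\ell_z$ as a time integral and apply the Markov property. This gives
$$\mathbb E_x\big[\ell_ze^{-\langle V,\ell\rangle}\big]=\gamma(z)\varphi(z). \tag{8}$$

**Step 2: subdivision.** Let $0=u_0<u_1<\dots<u_n=1$ be the values of $v$. Suppose an edge of conductance $c$ joins the values $u_i<u_j$, with $j-i\ge2$. Replace it by a path of $j-i$ edges with conductances
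$$c\,\frac{u_j-u_i}{u_k-u_{k-1}},\qquad k=i+1,\dots,j.$$
Extend $v$ by giving the new vertices the intermediate values $u_k$. The resistance of the path and the current along it equal those of the old edge. So $v$ is still harmonic off $\{x,y\}$, with total current $1/K$.

Subdivision does not change the law of $(\ell_z)_{z\in\Omega}$. Indeed, extend $V$ by zero, and extend the solution of (6) linearly in resistance along each new path. The result solves (6) on the new network. Thus (5) remains valid, and from now on we work on the subdivided network.

Let $k(z)$ be the index with $v(z)=u_{k(z)}$, and let $\Omega_k=\{z:k(z)=k\}$. Every edge now joins equal or consecutive levels.

**Step 3: a one-dimensional network.** Give the edge $\{k-1,k\}$ of the path $\{0,\dots,n\}$ the conductance
$$c_k=\frac1{K(u_k-u_{k-1})},$$
and put $c_{n+1}=0$. Bars denote objects on this path, with $n$ and $0$ in the roles of $x$ and $y$.

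Set $\nu=0$ on $\Omega_0$. For $z\in\Omega_k$ with $k\ge1$, set
$$\nu(z)=K(u_k-u_{k-1})\sum_{z'\in\Omega_{k-1}}c(z,z').$$
The total current between levels $k$ and $k-1$ is $1/K$, so $\nu$ is a probability measure on each $\Omega_k$ with $k\ge1$.

By harmonicity, a vertex of $\Omega_n\setminus\{x\}$ or of $\Omega_0\setminus\{y\}$ has all its neighbours on its own level. In particular $\nu=\mathbf 1_x$ on $\Omega_n$. At a vertex on an intermediate level, the current from above equals the current going down. Hence, for $z\in\Omega_k$ and $k\ge1$,
$$\sum_{z'\in\Omega_{k-1}}c(z,z')=\nu(z)c_k,\qquad\sum_{z'\in\Omega_{k+1}}c(z,z')=\nu(z)c_{k+1}.$$
It follows that, for every function $f$ on $\{0,\dots,n\}$,
$$\Delta(f\circ k)(z)=\nu(z)\,(\bar\Delta f)(k(z))\qquad(z\ne y). \tag{9}$$

**Step 4: conditioning.** Define
$$\Lambda_k=\sum_{z\in\Omega_k}\nu(z)\ell_z,\qquad 0\le k\le n.$$
Given $\bar V\ge0$ on the path, take $V(z)=\nu(z)\bar V(k(z))$, so that $\langle V,\ell\rangle=\langle\bar V,\Lambda\rangle$. By (9), and because $\nu=\mathbf 1_x$ on $\Omega_n$, the solutions of (6) and (7) are
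$$\varphi=\bar\varphi\circ k,\qquad\gamma=\bar\gamma\circ k.$$
The first identity, evaluated at $x$, shows that $\Lambda$ has the law of $\bar\ell$ for the path walk started at $n$.

By (8), the quantity $\mathbb E_x[\ell_ze^{-\langle\bar V,\Lambda\rangle}]$ depends only on the level of $z$, and it vanishes on level $0$. Averaging over a level with respect to $\nu$ gives
$$\mathbb E_x\big[\ell_ze^{-\langle\bar V,\Lambda\rangle}\big]=\mathbb E_x\big[\Lambda_{k(z)}e^{-\langle\bar V,\Lambda\rangle}\big]\qquad\text{for all }\bar V\ge0.$$
Laplace transforms determine finite measures, so
$$\mathbb E_x[\ell_z\mid\Lambda]=\Lambda_{k(z)}.$$
With $\mu_k=\pi\{v=u_k\}>0$, we obtain
$$\mathbb E_x\Big[\sum_{z\in\Omega}\pi(z)\ell_z\,\Big|\,\Lambda\Big]=\sum_k\mu_k\Lambda_k\overset d=\sum_k\mu_k\bar\ell_k. \tag{10}$$

**Step 5: identifying the law.** The right side of (10) is distributed as the passage time from $n$ to $0$ in the birth-and-death chain with stationary law $\mu$ and conductances $c_k$. The Green matrix of this chain killed at $0$ is
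$$G(i,j)=K(u_i\wedge u_j)\mu_j,\qquad1\le i,j\le n.$$
Define $J:L^2(\{1,\dots,n\},\mu)\to L^2[0,1]$ by $Jf=\sum_j\mu_jf(j)\mathbf 1_{[0,u_j]}$. Then $G=KJ^*J$ and $A=KJJ^*$, so $G$ and $A$ have the same nonzero eigenvalues. By the Karlin–McGregor–Keilson theorem, (10) has the law of $S$. Conditional Jensen's inequality now proves the inequality.

If $X$ is a birth-and-death chain with endpoint $x$, the chain just constructed coincides with $X$ until it hits $y$. This gives the last assertion. ∎

## 4. Proof of Theorem 2

Put $\sigma^2=\operatorname{Var}S$ and $\beta=K\sup_uuF(u)$.

**Lemma 5.** We have
$$\sum_j\theta_j=m,\qquad\sigma^2=\sum_j\theta_j^2=K^2\int_0^12uF(u)^2\,du, \tag{11}$$
$$\sigma/3\le\mathbb E|S-m|\le\sigma,\qquad\beta\le\theta_1\le4\beta, \tag{12}$$
$$\sigma\le m/\sqrt N,\qquad\sigma\le3\varepsilon m. \tag{13}$$

*Proof.* Formula (11) computes the trace and the Hilbert–Schmidt norm of $A$.

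Next, $\mathbb E(S-m)^4=3\sigma^4+6\sum\theta_j^4\le9\sigma^4$. Hölder's inequality gives $\sigma^2\le(\mathbb E|S-m|)^{2/3}(9\sigma^4)^{1/3}$, so $\mathbb E|S-m|\ge\sigma/3$. The upper bound is Cauchy–Schwarz.

Testing $A$ on $\mathbf 1_{[0,u]}$ gives $\theta_1\ge KuF(u)$. The kernel of $A$ is nonnegative and at most $\beta/(u\vee u')$, so (4) gives $\theta_1\le4\beta$.

Finally, (13) follows from (12) and Theorem 1 with $f(t)=(t-m)^2$ and $f(t)=|t-m|$. ∎

Define $s>1$ by $\delta=se^{1-s}$, and put
$$u_*=e^{1-s},\qquad F_*(u)=\min(1,u_*/u).$$
Direct computation gives
$$Ku_*=m/s,\qquad\int_0^1F_*=\delta,\qquad\int_0^12uF_*^2\,du=u_*^2(2s-1).$$

**The inequalities in (a).** Since $\int(F-F_*)=0$ and $F\le1$,
$$\begin{aligned}\int_0^12u(F^2-F_*^2)\,du&\ge4\int_0^1uF_*\,(F-F_*)\,du\\&=4\int_0^1(uF_*-u_*)(F-F_*)\,du\\&=4\int_0^{u_*}(u-u_*)(F-1)\,du\ \ge\ 0.\end{aligned}$$
By (11),
$$\frac{\sigma^2}{m^2}\ge\frac{2s-1}{s^2}. \tag{14}$$
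The right side decreases in $s\ge1$ and equals $1/N$ at $s=N+\sqrt{N^2-N}$. The function $se^{1-s}$ also decreases. So (13) and (14) give both bounds on $\delta$.

**Optimality in (a).** Fix $\delta\in(0,1)$ and $\zeta>0$, and define $s,u_*,F_*$ as above. Choose $0=u_0<u_1<\dots<u_n=1$ with
$$u_*<u_1\le(1+\zeta)u_*,\qquad u_{k+1}\le(1+\zeta)u_k\quad(k\ge1).$$
Let $F_k$ be the average of $F_*$ over $(u_{k-1},u_k]$, and put $F_0=1$ and $F_{n+1}=0$. The numbers $\mu_k=F_k-F_{k+1}$, $0\le k\le n$, are positive and sum to $1$.

Take the half well on $\{0,\dots,n\}$ with stationary law $\mu$ and conductances $1/(u_k-u_{k-1})$. It has $v(k)=u_k$, and $F=F_k$ on $(u_{k-1},u_k]$. Thus $\int F=\delta$ and $F\le(1+\zeta)F_*$. Since $T^\downarrow\overset d=S$,
$$\frac{2s-1}{s^2}\le\frac1N\le(1+\zeta)^2\,\frac{2s-1}{s^2},\qquad\beta\le(1+\zeta)\frac ms. \tag{15}$$
If $\delta<\Psi(N_0)$, then $(2s-1)/s^2<1/N_0$, so $N\ge N_0$ for small $\zeta$.

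**Proof of (b).** Now $s\sim\log(1/\delta)\to\infty$ and $\omega^2\sim2m^2/s$. By Theorem 1 it suffices to treat $Y=(S-m)/\omega$. Subtracting a supporting line, we may assume $f\ge0$, $f(0)=0$ and $f\not\equiv0$. Passing to subsequences, we may assume that $\sigma/\omega$ either tends to infinity or is bounded.

In the first case, $\mathbb EY_+=\mathbb EY_-\to\infty$ by (12). Since $f$ grows at least linearly in one direction, $\mathbb Ef(Y)\to\infty$.

In the second case, let $W$ be the operator with kernel
$$\frac{\mathbf 1\{u\vee u'\ge u_*\}}{2(u\vee u')}.$$
Then $\|W\|\le2$ by (4), and $\|W\|_{\mathrm{HS}}^2=(s-1)/2$. Also
$$\operatorname{tr}(AW)=K\int_{u_*}^1F\ge m-m/s.$$
Let $\psi_j$ be orthonormal eigenfunctions of $A$ for the $\theta_j$, and let $b_j=\langle\psi_j,W\psi_j\rangle$. Then $|b_j|\le2$ and $\sum b_j^2\le s/2$. With $k=\lfloor\sqrt s\rfloor$, Cauchy–Schwarz gives
$$m-\frac ms\le\sum_j\theta_jb_j\le2\sqrt k\,\sigma+\Big(\frac s2\sum_{j>k}\theta_j^2\Big)^{1/2}.$$
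Here $\sqrt k\,\sigma=O(ms^{-1/4})=o(m)$. Therefore
$$\sum_{j>k}\theta_j^2\ge(1-o(1))\,\omega^2,\qquad\text{while}\qquad\max_{j>k}\theta_j\le\sigma/\sqrt k=o(\omega).$$
Put $Y'=\omega^{-1}\sum_{j>k}\theta_j(\xi_j-1)$. By Lyapunov's central limit theorem, along a further subsequence $Y'\to cZ$ in law for some $c\ge1$. Jensen's inequality and Fatou's lemma give
$$\liminf\mathbb Ef(Y)\ge\liminf\mathbb Ef(Y')\ge\mathbb Ef(cZ)\ge\mathbb Ef(Z).$$

Under cut-off, $\delta\to0$ by (a). Taking $f(t)=|t|$ gives $\liminf\varepsilon^2\log(1/\delta)\ge\kappa$, and $\log(1/\delta)\sim\log(M/m)$.

For optimality, take the half wells of (15) with $\delta\to0$ and $\zeta\to0$. They have $\sigma\sim\omega$ and $\theta_1\le4\beta=o(\omega)$. So $(T^\downarrow-m)/\omega\to Z$ in law, with bounded second moments. Hence $\varepsilon^2\log(1/\delta)\to\kappa$. ∎

## 5. Proof of Theorem 3

### 5.1 The last-exit decomposition

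Fix a nonempty set $H\not\ni y$, and put
$$K_H=\frac1{\operatorname{cap}(y,H)},\qquad w=1-v_H,\qquad w_\lambda(z)=\mathbb E_z[e^{-\lambda T_y};\,T_y<T_H].$$
Under $\mathbb P_y$, write $T_H=L+\tau$, where $L$ is the time of the last departure from $y$ before $T_H$.

**Lemma 6.** The variables $L$ and $\tau$ are independent, and for $\lambda\ge0$
$$\mathbb Ee^{-\lambda L}=\frac1{1+\lambda K_H\,\pi(ww_\lambda)}. \tag{16}$$
Moreover $L\overset d=\Theta\xi$, where $\Theta>0$ takes finitely many values and $\xi$ is an independent $\mathrm{Exp}(1)$ variable. We have
$$\mathbb EL=K_H\pi(w^2),\qquad\mathbb E\tau=K_H\pi(wv_H),\qquad\operatorname{Var}\Theta\le K_H\,\mathbb E_\pi T_y. \tag{17}$$

*Proof.* Let $p_t$ be the transition kernel of the chain killed on $H$. Summing over the jumps out of $y$ gives
$$\mathbb P_y(L\in dt,\ \tau\in I)=p_t(y,y)\,dt\sum_{z\ne y}q(y,z)\,\mathbb P_z(T_H\in I,\ T_H<T_y). \tag{18}$$
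This proves independence and shows that $L$ has density $p_t(y,y)/(K_H\pi(y))$. By the spectral theorem, this density is a nonnegative combination of decaying exponentials. That gives $\Theta$.

Let $g(z)=\pi(z)^{-1}\int_0^\infty e^{-\lambda t}p_t(y,z)\,dt$, so that $\mathbb Ee^{-\lambda L}=g(y)/K_H$. Reversibility and the strong Markov property give $g=g(y)w_\lambda$. Also $(\lambda\pi-\Delta)g=\mathbf 1_y$ off $H$, and $g=w=0$ on $H$. Multiply this equation by $w$ and sum over the states. Since $-\Delta w=K_H^{-1}\mathbf 1_y$ off $H$, we get
$$g(y)\big(\lambda\pi(ww_\lambda)+K_H^{-1}\big)=1,$$
which is (16).

Now compare the first two Taylor coefficients at $\lambda=0$ of (16) and of $\mathbb E(1+\lambda\Theta)^{-1}$. This gives $\mathbb E\Theta=K_H\pi(w^2)$ and
$$\operatorname{Var}\Theta=K_H\sum_z\pi(z)w(z)\,\mathbb E_z[T_y;\,T_y<T_H]\le K_H\,\mathbb E_\pi T_y.$$
The formula for $\mathbb E\tau$ follows from (2). ∎

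### 5.2 Proof of (a)

Apply Lemma 6 to the descent, writing $T^\downarrow=L^\downarrow+\tau^\downarrow$. By Cauchy–Schwarz, (11) and (13),
$$\mathbb EL^\downarrow=K\pi(v^2)=K\int_0^12uF(u)\,du\le\sigma\le3\varepsilon m.$$
Hence $\mathbb E|\tau^\downarrow-m|\le4\varepsilon m$.

As in [BBF], $\tau$ and $\tau^\downarrow$ have the same law. Indeed, let $\Gamma_\lambda$ be the inverse of the symmetric matrix $\lambda\pi-\Delta$ restricted to $\Omega\setminus\{x,y\}$. By (18),
$$\mathbb Ee^{-\lambda\tau}=K\Big(c(y,x)+\sum_{z,z'}c(y,z)\Gamma_\lambda(z,z')c(z',x)\Big),$$
which is symmetric in $x$ and $y$. ∎

### 5.3 Proof of (b)

By Theorem 2(a), cut-off gives $\delta\to0$. So it suffices to treat sets with $\sum_{z\in H}\delta_z\to0$. Since $v_H\le\sum_{z\in H}v_{\{z\}}$, formula (3) gives $\pi(v_H)\to0$. By (2) and (17),
$$\mathbb E_yT_H\sim K_H,\qquad\mathbb E\tau=o(K_H).$$

**Conditions 1 and 2.** For every $\lambda>0$,
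$$0\le\mathbb E_ze^{-\lambda T_y}-w(z)w_\lambda(z)\le2v_H(z).$$
So (16) gives, for each fixed $\lambda>0$,
$$\mathbb E_ye^{-\lambda T_H/K_H}=\frac1{1+\lambda\,\mathbb E_\pi e^{-\lambda T_y/K_H}}+o(1).$$
The left side tends to $1/(1+\lambda)$ for all $\lambda$ exactly when $T_y/K_H\to0$ in $\mathbb P_\pi$-probability.

**Conditions 2 and 3.** Put $f(z)=\mathbb E_ze^{-T_y/K_H}$ and $g=1-f$. Condition 2 says that $\pi(g)\to0$. For $z\ne y$ we have $\pi(z)f(z)=-K_H\Delta g(z)$. Hence
$$\pi(f\phi)=K_H\,\mathcal E(g,\phi)\qquad\text{whenever }\phi(y)=0. \tag{19}$$
In particular, $K_H\mathcal E(g,g)=\pi(fg)\le\pi(g)\le1$.

Suppose condition 2 fails, so that $\pi(g)\ge2\alpha>0$ along a subsequence. The set $B=\{g\ge\alpha\}$ omits $y$ and has $\pi(B)\ge\alpha$. The Dirichlet principle, applied to $\min(g/\alpha,1)$, gives $K_H\operatorname{cap}(y,B)\le\alpha^{-2}$. So condition 3 fails.

Conversely, suppose that along a subsequence there are sets $B\not\ni y$ with $\pi(B)\ge\alpha$ and $K_H\operatorname{cap}(y,B)\le C$. Apply (19) with $\phi=v_B$, and then Cauchy–Schwarz:
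$$\alpha-\pi(g)\le\pi(fv_B)=K_H\mathcal E(g,v_B)\le\sqrt{C\,\pi(g)}.$$
So $\pi(g)\not\to0$, and condition 2 fails. ∎

### 5.4 Proof of (c)

We need an elementary estimate. After averaging over $\theta$, part (i) gives a bound for mixtures of exponentials that is contained in Brown's work [Br]. Parts (ii) and (iii) are needed for the exact constant.

**Lemma 7.** For $t\ge0$ and $\theta>0$, let $r(t,\theta)=e^{-t/\theta}-e^{-t}-te^{-t}(\theta-1)$. Then:

- (i) $|r|\le(\theta-1)^2$;
- (ii) $r\le0$ if $t\le1$;
- (iii) $r\ge-\frac92e^{-2}(\theta-1)^2$ if $t\ge\frac23$.

*Proof.* Assume $t>0$ and put $p=te^{-t}\le1/e$. The function $r$ is the first-order Taylor remainder at $\theta=1$ of $f(\theta)=e^{-t/\theta}$. With $u=t/\theta$,
$$f''(\theta)=\theta^{-2}u(u-2)e^{-u}=t^{-2}u^3(u-2)e^{-u}.$$
Since $u^2e^{-u}\le4e^{-2}$ and $u(2-u)\le1$,
$$-4e^{-2}t^{-2}\le f''(\theta)\le4e^{-2}\theta^{-2}.$$
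The lower bound proves (iii).

For (ii), $f$ is concave on $[t/2,\infty)$, so there it lies below its tangent at $1$. At $\theta=0$ that tangent equals $e^{-t}(1-t)\ge0=f(0+)$. Since $f$ is convex on $(0,t/2]$, it lies below the tangent there too.

For the upper bound in (i), if $\theta\le1-1/e$ then $r\le p(1-\theta)\le(1-\theta)^2$. Otherwise $f''\le4/(e-1)^2<2$ between $\theta$ and $1$, and Taylor's theorem applies.

For the lower bound in (i), the inequality $e^{t(1-1/\theta)}\ge1+t(1-1/\theta)$ gives $r\ge-p(\theta-1)^2/\theta$. This suffices when $\theta\ge p$. When $\theta<p$,
$$r+(1-\theta)^2\ge-e^{-t}+p(1-p)+(1-p)^2=1-(1+t)e^{-t}\ge0.\qquad∎$$

Take $H=\{x\}$ in Lemma 6, and rescale time so that $\mathbb EL=1$. Put $\eta=\mathbb E\tau$ and $\rho=\operatorname{Var}\Theta$, so that $M=1+\eta$. By part (a), Theorem 2(a) and (17),
$$\eta\sim\frac mM\to0,\qquad\mathbb E|\tau-\eta|=o(\eta),\qquad\rho\le(1+o(1))\frac hM.$$
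With $\Theta,\xi,\tau$ independent, write $\mathbb P(T^\uparrow>t)-e^{-t/M}=D_1(t)+D_2(t)$, where
$$D_1(t)=\mathbb P(\Theta\xi+\tau>t)-\mathbb P(\xi+\tau>t)=\mathbb E[r(t-\tau,\Theta);\,\tau\le t],$$
$$D_2(t)=\mathbb P(\xi+\tau>t)-e^{-t/(1+\eta)}.$$

The density of $\xi$ is at most $1$. So replacing $\tau$ by $\eta$ changes $D_2$ by $o(\eta)$, uniformly in $t$. After this replacement, $D_2(t)$ lies in $[0,\eta]$ for $t\le\eta$. For $t\ge\eta$ it equals
$$e^{\eta-t}-e^{-t/(1+\eta)}=\eta(1-t)e^{-t}+O(\eta^2),$$
uniformly in $t$, by Lemma 7(i).

Combining this with Lemma 7, for $t\le1$ we get
$$-\rho\le D_1\le0,\qquad-o(\eta)\le D_2\le\eta+o(\eta).$$
For $t>1$ we get
$$-\big(\tfrac92e^{-2}+\mathbb P(\tau>\tfrac13)\big)\rho\le D_1\le\rho,\qquad-e^{-2}\eta-o(\eta)\le D_2\le o(\eta).$$
Since $\frac{11}2e^{-2}<1$ and $\mathbb P(\tau>\frac13)\to0$, we conclude that $d\le(1+o(1))\max(\eta,\rho)$. This is the claimed upper bound.

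Now suppose $h\le m$, so that $\rho=O(\eta)$. Fix $0<c<1$. By independence and Lemma 7(i),
$$\mathbb P(T^\uparrow\le c\eta)\le\mathbb P(L\le c\eta)\,\mathbb P(\tau\le c\eta)\le(c\eta+\rho)\,o(1)=o(\eta).$$
On the other hand, $1-e^{-c\eta/M}\sim c\eta$. Letting $c\uparrow1$ gives $d\sim\eta\sim m/M$.

Finally, any sequence of chains with $h\le m$ and $N\ge N_0\to\infty$ has cut-off, so $d\sim\delta\le\Psi(N_0)$. Every half well has $h\le m$, and Theorem 2(a) supplies half wells with $N\ge N_0$ and $\delta\sim\Psi(N_0)$. This proves the last assertion. ∎

## 6. Discrete time and birth-and-death chains

### 6.1 Discrete time

Run a discrete-time reversible chain at the jump times of a rate-one Poisson process. A hitting time $T$ becomes a sum $T^c$ of $T$ independent $\mathrm{Exp}(1)$ variables. Thus
$$\mathbb ET^c=\mathbb ET,\qquad\operatorname{Var}T^c=\operatorname{Var}T+\mathbb ET,\qquad\mathbb E|T^c-T|\le\sqrt{\mathbb ET}.$$
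A final ascent of $j$ steps becomes a sum of $j-1$ such variables.

So the bound $\delta\le\Psi(N)$ holds in discrete time with $N=m^2/(\operatorname{Var}T^\downarrow+m)$. When the means concerned tend to infinity, cut-off and escape behaviour are the same in both settings. Theorem 3(b) and the cut-off of the final ascent then carry over. Theorem 3(c) is asserted only in continuous time.

### 6.2 Proof of Corollary 4

The means concerned tend to infinity, so we may work in continuous time. With $x=a$ and $y=0$, we have $K=R(a)$. Also $v(z)=R(z)/R(a)$ for $z\ge0$, and $v(z)=0$ for $z<0$. Hence
$$\beta=\max_{1\le k\le a}R(k)\,\pi[k,a].$$
Since $T^\downarrow\overset d=S$ and $\theta_1^2\le\sigma^2\le\theta_1m$, the bounds (12) show that $\varepsilon\to0$ if and only if $\beta=o(m)$. This proves (a).

For nonempty $B\not\ni0$, put $r_B=\min_{z\in B}R(z)$. The series and parallel laws give $1/r_B\le\operatorname{cap}(0,B)\le2/r_B$. Condition 3 of Theorem 3(b) is therefore equivalent to
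$$\pi\{R>\alpha\,r_H\}\to0\qquad\text{for every }\alpha>0. \tag{20}$$

Under $(C_a)$, Markov's inequality gives $\pi\{z>0:R(z)>\alpha R(a)\}\le\delta/\alpha\to0$. So for $H=\{a\}$, condition (20) is equivalent to $(E_a)$. Together with Theorem 3(a), this proves (b).

For $H=\{a,b\}$, the event in (20) is the union of the corresponding events for $\{a\}$ and $\{b\}$. This proves (c). ∎

### 6.3 Comparison with the hypotheses of [BBF]

**Strong drift implies $(C_a)$.** Suppose $q_k\ge q>0$. With $D$ as in (1), we have $\pi[j+1,a]\le(1-1/D)\,\pi[j,a]$. Therefore
$$R(k)\,\pi[k,a]\le\frac Dq\sum_{j=1}^k\frac{\pi[k,a]}{\pi[j,a]}\le\frac{D^2}q=o(m).$$

The converse fails. Take the nearest-neighbour Metropolis chain for $\pi\propto e^{-U}$ on $\{0,\dots,a\}$. Let $U$ have slope $1$, except on one stretch of length $\lfloor\frac34\log a\rfloor$ where it has slope $-1$. Summing geometric series gives $m\asymp a$, $D\asymp a^{3/4}$ and $\beta=O(a^{3/4})$. So $(C_a)$ holds and (1) fails.

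**The side condition implies $(E_a)$.** We have $\mathbb E_bT_0=\sum_{z<0}\pi(z)R(z)$, and $M\sim R(a)$ under $(C_a)$. So the condition $\mathbb E_bT_0=o(M)$ says that
$$\mathbf 1_{\{z<0\}}\,R(z)/R(a)\to0\quad\text{in }L^1(\pi).$$
The exact condition $(E_a)$ says that the same function tends to zero in $\pi$-probability.

The two conditions differ. For the Metropolis chain with $U(z)=|z|$ and $|b|\ge e^{2a}$, we have $M\asymp e^a$ and $\mathbb E_bT_0\ge e^{2a}$. The hypotheses of [BBF] and [FMNS] both fail. But $(C_a)$ and $(E_a)$ hold, so the ascent has escape behaviour.

Finally, $(E_a)$ is not automatic. Take $U(z)=z$ on $\{0,\dots,a\}$, and attach a state $-1$ with $\pi(-1)=\pi(0)$ and $R(-1)=R(a)$. The descent has cut-off, but the ascent does not have escape behaviour.
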